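\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{remark}[defi]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}

\title{On big actions with a cyclic second ramification group: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C$ be a smooth projective curve of genus $g\geq 2$ over an algebraically closed field of characteristic $p>0$, and let $G$ be a $p$-group of automorphisms of $C$ with $|G|>\frac{2p}{p-1}\,g$. Matignon and Rocher proved, by a long computation with Witt vectors, that if the second ramification group $G_2$ at the fixed point of $G$ is cyclic, then it has order $p$. We prove this in a few lines, for all $p$, by applying the Hasse--Arf theorem to an abelian quotient of a subgroup of index at most $p$ in $G$. The same argument gives $\frac{|G|}{g}<\frac{2p^d}{p-1}$ whenever $G_2$ has $d$ generators and a cyclic quotient of order $p^2$.
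\end{abstract}

\section{Introduction.}

\textit{Setting.} Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and curves over $k$ are connected, smooth and projective. By work of Nakajima \cite{Na}, a curve $C$ of genus $g\geq 2$ can carry a $p$-group $G$ of automorphisms with $|G|>\frac{2p}{p-1}\,g$ only if its $p$-rank is zero. Such pairs $(C,G)$ are called big actions. Lehr and Matignon \cite{LM} showed that $G$ then fixes a point, and described the case where the second lower ramification group $G_2$ at this point has order $p$. Matignon and Rocher proved that no other cyclic group occurs (\cite{MR}, Thm.~5.1):

\medskip
\noindent\textbf{Theorem.} \emph{If $(C,G)$ is a big action and $G_2\simeq \Z/p^n\Z$, then $n=1$.}

\medskip
\textit{Motivation and earlier work.} The proof in \cite{MR} reduces to $n=2$ and describes $C\to C/G_2$ by a Witt vector of two polynomials. It takes the shape of the first polynomial from the classification in \cite{LM}, and then follows the monomials of the second one under translation. For $p>2$, Rocher (\cite{Ro}, \S 4.4) deduces the theorem from a more general one, proved on the same pattern. We know of no other proof.

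The reason for this computation is explained in \cite{MR} (Rem.~4.4). If $m$ is the first ramification jump of $G_2$, the classification gives $[G:G_2]\leq (m-1)^2$, and this is too weak to conclude from the genus formula. Our observation is that, for $n\geq 2$, the linear bound
$$[G:G_2]\leq p\,(m-1)$$
follows from a commutator identity and the Hasse--Arf theorem. The genus formula then suffices. The proof needs no Witt vectors, no equation for the curve and no classification, and it uses no result of \cite{MR}.

The ingredients are known separately. Bounding an abelian automorphism group by the Hasse--Arf theorem is a classical idea (cf. \cite{Na2}). Closest to our Lemma \ref{arf} is a lemma of Tafazolian (\cite{Ta}, Lemma 5.2), who applies that theorem to the abelianization of a wild inertia group in order to identify its second ramification group; see also \cite{So}. The commutator identity is standard in the study of $p$-groups with cyclic Frattini subgroup (cf. \cite{BKN}). What we add is the application of the Hasse--Arf theorem to the centralizer in $G$ of the quotient of order $p^2$ of $G_2$.

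\medskip
\textit{Outline of the paper.} Section 2 recalls two known facts, with proofs. Section 3 bounds $[G:G_2]$ from below and from above, and Section 4 deduces the theorem and a quantitative extension. Two other results of \cite{MR} are recovered as by-products: $G_2$ is the commutator subgroup of $G$ (Corollary \ref{derived}), and it can be abelian of arbitrarily large exponent (Section 5). Neither is used in the proof of the theorem.

\medskip
\textit{Notation and preliminary remarks.} We write $D(\Gamma)$ for the commutator subgroup of a group $\Gamma$. Let $\Gamma$ be a finite $p$-group of $k$-automorphisms of $k[[z]]$, and let $v$ be the valuation of $k((z))$. For real $x\geq 0$, the lower and upper ramification groups are defined by
$$\Gamma_x=\{\sigma\in\Gamma,\ v(\sigma z-z)\geq x+1\},\qquad
\varphi_\Gamma(x)=\frac{1}{|\Gamma|}\int_0^x|\Gamma_t|\,dt,\qquad \Gamma^{\varphi_\Gamma(x)}=\Gamma_x .$$
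A number $t$ is an upper jump if $\Gamma^{t+\epsilon}\neq\Gamma^t$ for all $\epsilon>0$, and lower jumps are defined likewise. The first lower jump equals the first upper jump. Since $\Gamma_0=\Gamma_1=\Gamma$, we have, for every integer $j\geq 2$,
\begin{equation}\label{phi}
\varphi_\Gamma(j)-1=\frac{1}{|\Gamma|}\sum_{i=2}^{j}|\Gamma_i| .
\end{equation}
A subgroup of $\Gamma$ is always given its own upper numbering, and a quotient $\Gamma/N$ is filtered through its action on the fixed field of $N$. Besides the Hurwitz genus formula, the proof of the theorem uses only the following textbook facts (\cite{Se}, Chap.~IV; for (R4), see also \cite{St}, Prop.~III.7.8).

\begin{description}
\item[(R1)] The quotients $\Gamma_i/\Gamma_{i+1}$ are elementary abelian, and the different exponent is $\sum_{i\geq 0}(|\Gamma_i|-1)$.
\item[(R2)] (Herbrand) If $N$ is normal in $\Gamma$, then $(\Gamma/N)^t=\Gamma^tN/N$. In particular, every upper jump of $\Gamma/N$ is an upper jump of $\Gamma$.
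\item[(R3)] (Hasse--Arf) If $\Gamma$ is abelian, its upper jumps are integers.
\item[(R4)] (Artin--Schreier) If $\Gamma=\langle\tau\rangle$ has order $p$ and jump $\ell$, there is $w\in k((z))$ with $\tau w=w+1$ and $v(w)=-\ell$.
\end{description}

\section{Two known facts.}

Nothing in this section is new. The proofs are included to keep the paper self-contained.

\begin{defi}
A big action is a pair $(C,G)$, where $C$ is a curve of genus $g\geq 2$ and $G$ is a finite $p$-subgroup of $\mathrm{Aut}_k(C)$, such that
\begin{equation}\label{big}
\frac{|G|}{g}>\frac{2p}{p-1}.
\end{equation}
\end{defi}

The first fact gives a meaning to $G_2$.

\begin{proposition}[\cite{LM}, Prop.~8.5]\label{fixed}
If $(C,G)$ is a big action, the cover $C\to C/G$ has a single ramification point $\infty$. This point is fixed by $G$, and the ramification groups at $\infty$ satisfy
\begin{equation}\label{genus}
2g=\sum_{i\geq 2}(|G_i|-1).
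\end{equation}
In particular, $G_2\neq\{1\}$.
\end{proposition}

\noindent\textbf{Proof:} Let $g_0$ be the genus of $C/G$ and $r$ the number of branch points. Above the $j$-th one, let $e_j$ be the ramification index and $e_j\delta_j$ the different exponent. By (R1), $\delta_j\geq 2-2/e_j\geq 1$. The Hurwitz formula and \eqref{big} give
$$0<\frac{2g-2}{|G|}=2g_0-2+\sum_{j=1}^r\delta_j<1-\frac1p .$$
This forces $g_0=0$ and $2<\sum\delta_j<3-1/p$, so $r$ is $1$ or $2$. Suppose $r=2$. If $p\geq 3$, then $\delta_1+\delta_2\geq 4-4/p\geq 3-1/p$. If $p=2$, each $\delta_j$ is $1$ or at least $3/2$, so $\delta_1+\delta_2$ is $2$ or at least $5/2$. Both cases are impossible, hence $r=1$.

Let $\infty$ be a ramification point. If its stabilizer were a proper subgroup of $G$, it would lie in a normal subgroup $N$ of index $p$, and $C/N\to\p^1_k$ would be a connected \'etale cover of degree $p$. The Hurwitz formula forbids this. So $G$ fixes $\infty$, and the Hurwitz formula for $C\to C/G$ reduces to \eqref{genus}. $\square$

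\begin{remark}\label{one}
\begin{enumerate}
\item The last paragraph shows that any Galois cover of $\p^1_k$ with a $p$-group as group and a single branch point is totally ramified and satisfies \eqref{genus}.
\item The definition in \cite{MR} also allows $g=1$. To speak of $G_2$, one must then assume that $G$ fixes a point. As $|G|>2$, this point has $\delta_j>1$, so $2g_0-2+\sum\delta_j=0$ again forces $g_0=0$ and $r=1$. Thus \eqref{genus} holds, and Sections 3 and 4 apply unchanged.
\end{enumerate}
\end{remark}

The second fact goes back to Schmid \cite{Sch}. We prove it by the classical device of an element of trace one.

\begin{lemma}\label{schmid}
Let $\Gamma\subset\mathrm{Aut}_k(k[[z]])$ be cyclic of order $p^2$, and let $m$ be the jump of its quotient of order $p$. Then the largest upper jump of $\Gamma$ is at least $pm$.
\end{lemma}

\noindent\textbf{Proof:} Let $\sigma$ generate $\Gamma$. Put $\tau=\sigma^p$, and let $M$ be the fixed field of $\tau$, with normalized valuation $v_M=v/p$. By (R1) and (R2), $\Gamma$ has two lower jumps $m<\ell$, and its largest upper jump is $m+(\ell-m)/p$. Expanding in powers of a uniformizer, one sees that the operator $\sigma-1$ raises $v$ by at least $m$ on $k((z))$, and raises $v_M$ by at least $m$ on $M$.

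Take $w$ as in (R4) and put $b=(\sigma-1)w$. Then $\tau b=b$, so $b\in M$. Moreover $(\sigma-1)^{p-1}b=(\tau-1)w=1$, so $v_M(b)\leq-(p-1)m$. Therefore
$$m-\ell\leq v(b)=p\,v_M(b)\leq -p(p-1)m,$$
that is, $m+(\ell-m)/p\geq pm$. $\square$

\section{Two bounds on the index of $G_2$.}

In Sections 3 and 4, $(C,G)$ is a big action. We put $A:=G_2$ and denote by $u$ the largest upper jump of $A$. Note that $A_i=G_i$ for $i\geq 2$, and that $G/A$ is elementary abelian by (R1). The lower bound on $[G:A]$ comes from the genus formula.

\begin{lemma}\label{lower}
We have $\displaystyle\frac{|G|}{g}\leq\frac{2p}{p-1}\cdot\frac{[G:A]}{u-1}$. In particular, $[G:A]>u-1$.
\end{lemma}

\noindent\textbf{Proof:} Let $\ell\geq 2$ be the largest lower jump of $A$, so that $u=\varphi_A(\ell)>1$. Since $|A_i|\geq p$ for $i\leq\ell$, formulas \eqref{genus} and \eqref{phi} give
$$2g=\sum_{i=2}^{\ell}(|A_i|-1)\geq\frac{p-1}{p}\sum_{i=2}^{\ell}|A_i|=\frac{p-1}{p}\,|A|\,(u-1).$$
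This is the first assertion. The second follows from \eqref{big}. $\square$

\medskip
The upper bound concerns subgroups of $G$ whose commutators do not generate $A$.

\begin{lemma}\label{arf}
Let $H$ and $N$ be subgroups of $G$ such that $D(H)\subset N\subsetneq A\subset H$, and let $m$ be an upper jump of $A/N$. Then $[H:A]\leq m-1$.
\end{lemma}

\noindent\textbf{Proof:} As $N$ contains $D(H)$, it is normal in $H$ and $H/N$ is abelian. By (R2), $m=\varphi_A(j)$ for an integer $j$ with $A_jN\neq A_{j+1}N$. Here $j\geq 2$, because $A_2=A$. For $i\geq 2$ we have $H_i=H\cap G_i=A_i$. So $H_jN\neq H_{j+1}N$, and $\varphi_H(j)$ is an upper jump of $H/N$ by (R2). By (R3) and \eqref{phi},
$$\varphi_H(j)-1=\frac{1}{|H|}\sum_{i=2}^{j}|A_i|=\frac{m-1}{[H:A]}$$
is a positive integer. $\square$

\medskip
The case $H=G$ already gives the following result.

\begin{corollary}[\cite{MR}, Thm.~2.6.4]\label{derived}
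The group $G_2$ is both the commutator subgroup and the Frattini subgroup of $G$.
\end{corollary}

\noindent\textbf{Proof:} Since $G/A$ is elementary abelian, the Frattini subgroup lies between $D(G)$ and $A$. If $D(G)\neq A$, Lemma \ref{arf} with $H=G$ and $N=D(G)$ gives $[G:A]\leq m-1\leq u-1$, contrary to Lemma \ref{lower}. $\square$

\section{Big actions whose group $G_2$ is cyclic.}

We now apply Lemma \ref{arf} to a centralizer.

\begin{theorem}[\cite{MR}, Thm.~5.1]\label{main}
If $(C,G)$ is a big action and $G_2\simeq\Z/p^n\Z$, then $n=1$.
\end{theorem}

\noindent\textbf{Proof:} By Proposition \ref{fixed}, $n\geq 1$. Suppose $n\geq 2$. Let $N$ and $N'$ be the subgroups of index $p$ and $p^2$ in $A=G_2$. Both are normal in $G$. Let $m$ be the jump of $A/N$, and let $H\supset A$ be the kernel of the action of $G$ on $A/N'$ by conjugation.

\begin{enumerate}
\item \emph{We have $[G:H]\leq p$.}\\
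Indeed, the $p$-group $G/H$ embeds in $\mathrm{Aut}(\Z/p^2\Z)$, which has order $p(p-1)$.

\item \emph{We have $[H:A]\leq m-1$.}\\
Let $x,y\in H$. Since $G/A$ is elementary abelian, $[x,y]$ and $x^p$ lie in $A$, so their images in $H/N'$ are central. Hence
$$[x,y]^p\equiv[x^p,y]\equiv 1 \pmod{N'}.$$
As $A/N'$ is cyclic of order $p^2$, this means that $[x,y]\in N$. So $D(H)\subset N$, and Lemma \ref{arf} applies.

\item \emph{We have $u\geq pm$.}\\
This follows from Lemma \ref{schmid}, applied to $A/N'$, and (R2).
\end{enumerate}
Together with Lemma \ref{lower}, the three steps give
$$pm-1\leq u-1<[G:A]\leq p\,(m-1),$$
which is absurd. $\square$

\medskip
The hypothesis that $A$ itself is cyclic served only to find $H$ and bound its index. Without it, the proof gives the following statement, in which $G_2$ need not be abelian. For $d=1$, its conclusion contradicts \eqref{big}, and we recover the theorem.

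\begin{proposition}\label{rank}
Let $(C,G)$ be a big action. If $G_2$ is generated by $d$ elements and has a cyclic quotient of order $p^2$, then
$$\frac{|G|}{g}<\frac{2\,p^{d}}{p-1}.$$
\end{proposition}

\noindent\textbf{Proof:} The group $G$ acts by conjugation on $E:=\mathrm{Hom}(A,\Z/p^2\Z)$. By assumption, the finite $p$-group $pE$ is nonzero, so $G$ fixes a nonzero element $p\chi$ of it. Then $\chi$ is surjective, and its orbit lies in $\chi+\mathrm{Hom}(A,p\Z/p^2\Z)$, a set with at most $p^d$ elements. So the stabilizer $H\supset A$ of $\chi$ has index at most $p^d$ in $G$.

Put $N'=\ker\chi$ and $N=\ker(p\chi)$, and let $m$ be the jump of $A/N$. The group $N'$ is normal in $H$, and $A/N'$ is cyclic of order $p^2$ and central in $H/N'$. Steps 2 and 3 above therefore apply. They give $[G:A]\leq p^d(m-1)$ and $u-1>p(m-1)$, and we conclude by Lemma \ref{lower}. $\square$

\begin{remark}
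At the end of their Section 5, Matignon and Rocher ask for a lower bound on $t$, in terms of $g$, when $G_2\simeq\Z/p^2\Z\times(\Z/p\Z)^t$. Proposition \ref{rank} gives one in terms of $\frac{|G|}{g}$:
$$t>\log_p\Big(\frac{p-1}{2p}\cdot\frac{|G|}{g}\Big).$$
For a fixed odd $p$, this has the right order of growth, since the examples of \cite{MR} (Prop.~6.7) have $t=2(p-1)s$ and $\frac{|G|}{g}\sim 2p^{s-1}$ as $s\to\infty$.
\end{remark}

\section{Big actions with $G_2$ abelian of large exponent.}

Theorem \ref{main} has no analogue for the exponent of an abelian $G_2$. Matignon and Rocher show this by lifting translations of the affine line to ray class fields (\cite{MR}, Prop.~6.8). We keep their idea of lifting translations, but replace the ray class field by a Galois closure. This proves existence only, and gives neither their explicit equations nor their count of rational points.

\begin{proposition}
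For every $n\geq 1$, there is a big action with $G_2$ abelian of exponent $p^n$.
\end{proposition}

\noindent\textbf{Proof:} Choose an integer $a\geq 5$ prime to $p$. By Artin--Schreier--Witt theory, the Witt vector $(X^a,0,\dots,0)$ of length $n$ defines a cyclic extension $L_0/k(X)$ of degree $p^n$, unramified outside $\infty$. Its subextension of degree $p$ is given by $W^p-W=X^a$, which has jump $a$ and genus $(p-1)(a-1)/2\geq 2$. So the first upper jump of $Q:=\mathrm{Gal}(L_0/k(X))$ is $a$. Let $c$ be the largest one.

Choose a finite subgroup $V$ of $(k,+)$ with $|V|\geq\frac{p}{p-1}(c-1)$, and put $T=\prod_{y\in V}(X-y)$. Let $L$ be the Galois closure of $L_0/k(T)$, that is, the compositum of the translates of $L_0$ by $V$. Let $C$ be the curve with function field $L$; its genus $g$ is at least $2$. Put $G=\mathrm{Gal}(L/k(T))$ and $B=\mathrm{Gal}(L/k(X))$.

Restriction to the translates of $L_0$ embeds $B$ in a product of copies of $Q$, all with the same filtration at $\infty$. So $B$ is abelian of exponent $p^n$, and $G$ is a $p$-group of order $|B|\,|V|$. Both $L/k(T)$ and $L/k(X)$ are branched only at $\infty$. By Remark \ref{one}.1, they are totally ramified, and \eqref{genus} holds for $G$ and for $B$. Since $B_i\subset G_i$ for all $i$, it follows that $G_2=B_2$.

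By (R2), the largest upper jump of $B$ is $c$. So \eqref{genus} and \eqref{phi}, applied to $B$, give
$$2g<|B|\,(c-1)\leq\frac{p-1}{p}\,|G|,$$
and $(C,G)$ is a big action. Finally, $\varphi_B(2)\leq 2\leq a$, so $G_2=B^{\varphi_B(2)}$ maps onto $Q$ by (R2). Hence $G_2$ has exponent $p^n$. $\square$

\end{document}
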